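\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,geometry}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\defeq}{\coloneqq}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\Bset}{\mathbb{B}}
\newcommand{\Tset}{\mathbb{T}}
\newcommand{\half}{\mathbb{R}^{m+1}_+}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

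\title[Singular extension with polynomial growth]{Singular extension of critical Sobolev mappings with optimal polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that critical fractional Sobolev mappings from \(\Sset^m\) or \(\Rset^m\) into a compact manifold have singular extensions whose weak-type energy grows at most like the power \(m+1\) of the boundary energy, rather than exponentially. When \(m \ge 2\), this exponent is optimal for general targets. We also characterise the targets that admit a linear estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let \(m \in \Nset \setminus \{0\}\) and let \(\Omega\) be the half-space \(\half\) or the unit ball \(\Bset^{m+1}\). By Gagliardo's trace theorem \cite{Gagliardo}, each measurable function \(u : \partial\Omega \to \Rset^\nu\) with finite \emph{critical energy}
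\begin{equation}
 \cE(u) \defeq \iint\limits_{\partial\Omega \times \partial\Omega} \frac{\abs{u(y) - u(z)}^{m+1}}{\abs{y-z}^{2m}} \dif y \dif z
\end{equation}
is the trace of a function \(U : \Omega \to \Rset^\nu\) such that
\begin{equation}
\label{eq_linear}
 \int_\Omega \abs{DU}^{m+1} \le C \cE(u).
\end{equation}

In what follows, \(\cN\) is a compact connected Riemannian manifold without boundary, isometrically embedded in \(\Rset^\nu\). An \emph{extension} of \(u : \partial \Omega \to \cN\) is a map \(U : \Omega \to \cN\) which is of class \(W^{1,1}\) on bounded open subsets of \(\Omega\) and has trace \(u\). Under this constraint, \eqref{eq_linear} meets topological obstructions \cite{BethuelDemengel} and analytical ones \cite{Bethuel, MVS}; a complete description is given in \cite{VS_traces}. On the other hand, when \(u : \Sset^m \to \cN\) is smooth, the singular extension \(X \mapsto u(X/\abs{X})\) always has a finite \emph{weak-type energy}
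\begin{equation}
 \cW(U) \defeq \sup_{\lambda > 0} \lambda^{m+1} \mathcal{L}^{m+1}\bigl(\{X \in \Omega \mid \abs{DU(X)} > \lambda\}\bigr).
\end{equation}

The problem of finding an extension for which \(\cW(U)\) is controlled by a critical energy of \(u\) goes back to Petrache and Rivi\`ere's work on global gauges \cite{PR}. For data in \(W^{1,m}(\Sset^m, \Sset^m)\), they obtained a polynomial bound when \(m = 2\) and the exponential of a power when \(m = 3\). Petrache and Van Schaftingen \cite{PVS} treated all dimensions and all compact targets, with a bound doubly exponential in \(\cE(u)\). The best general result so far is the estimate of Bulanyi and Van Schaftingen \cite{BVS},
\begin{equation}
\label{eq_exponential}
 \cW(U) \le C \exp\bigl(C \cG_\delta(u)\bigr)\, \cE(u),
\end{equation}
where \(\delta > 0\) depends on \(m\) and \(\cN\), and where the \emph{gap potential} is
\begin{equation}
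\label{eq_gap}
 \cG_\delta(u) \defeq \iint\limits_{\abs{u(y) - u(z)} \ge \delta} \frac{\dif y \dif z}{\abs{y-z}^{2m}} \le \frac{\cE(u)}{\delta^{m+1}}.
\end{equation}
These works leave open the true rate of growth, and in particular whether it is polynomial.

We answer this question by constructing, for every target, an extension such that
\begin{equation}
\label{eq_polynomial}
 \cW(U) \le C \bigl(\cE(u) + \cG_\delta(u)^{m+1}\bigr)
\end{equation}
(Theorem~\ref{theorem_polynomial}). The exponential in \eqref{eq_exponential} can thus be replaced by \(1 + \cG_\delta(u)^m\). For each \(m \ge 2\), we then exhibit a target for which the exponent \(m+1\) cannot be lowered, even with \(\cE\) in place of \(\cG_\delta\) (Theorem~\ref{theorem_optimal}). Lastly, the linear estimate \(\cW(U) \le C\cE(u)\) holds if and only if \(\pi_1(\cN), \dotsc, \pi_{m-1}(\cN)\) are finite (Theorem~\ref{theorem_linear}), which includes the case \(\cN = \Sset^m\) of \cite{PR}. For any other target the best exponent lies between \(1 + 1/m\) and \(m+1\); we do not determine it target by target.

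The strategy comes from Van Schaftingen's proof of the interpolation inequality
\begin{equation}
\label{eq_GN}
 \cE(u) \le C \norm{u}_{\mathrm{BMO}(\Rset^m)} \int_{\Rset^m} \abs{Du}^m \qquad (m \ge 2),
\end{equation}
which is a case of \cite[theorem 1]{VS_BMO}. There, the scales are split at a radius \emph{depending on the point}. Sobolev regularity handles the small scales, a bound on the mean oscillation handles the large ones, and the outcome is a pointwise estimate. We split the half-space in the same manner, along the graph of a radius at which the mean oscillation of \(u\) is still small. Below the graph we use the averages of \(u\). Above it, we reuse the values taken on the graph, which we spread out by inverting an explicit monotone map.

\section{Extension with a polynomial weak-type estimate}

This section is devoted to the upper bound \eqref{eq_polynomial}.

\begin{theorem}
\label{theorem_polynomial}
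For every \(m \in \Nset \setminus \{0\}\) and every \(\cN\), there exist \(C, \delta > 0\) such that every measurable map \(u : \partial\Omega \to \cN\) with \(\cE(u) < \infty\) has an extension \(U\) satisfying
\begin{equation}
\label{eq_main}
 \cW(U) \le C \bigl(\cE(u) + \cG_\delta(u)^{m+1}\bigr).
\end{equation}
Moreover, \(U\) is locally Lipschitz in \(\Omega\) outside a set of at most \(C\cG_\delta(u)\) points.
\end{theorem}

We work in the half-space, with points \(X = (x,t)\) and hyperbolic measure \(\dif\mu \defeq t^{-m-1} \dif x \dif t\). The constants \(C\) depend only on \(m\) and \(\cN\). Given a finite nonempty set \(A \subseteq \half\), we put
\begin{align}
 \varrho_A(x) &\defeq \min_{(c,r) \in A} \bigl(r + \abs{x-c}\bigr), &
 \tau_A &\defeq 8 \max_{(c,r), (c',r') \in A} \bigl(r + \abs{c-c'}\bigr),
\end{align}
and we call \emph{hull} of \(A\) the compact set
\begin{equation}
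 H_A \defeq \{(x,t) \in \half \mid \varrho_A(x) \le t \le \tau_A\}.
\end{equation}
The hull increases with \(A\). The function \(\varrho_A\) is \(1\)-Lipschitz and, by the triangle inequality,
\begin{equation}
\label{eq_rho_distance}
 \abs[\big]{\varrho_A(x) - \abs{x-c}} \le \tau_A/8 \qquad \text{for every \((c,r) \in A\)}.
\end{equation}
Since \(m\, \mu(H_A) = \int_{\Rset^m} (\varrho_A^{-m} - \tau_A^{-m})_+\), it follows that for every \(\Lambda \ge 1\),
\begin{equation}
\label{eq_rho_integral}
 \int_{\{\varrho_A \le \Lambda \tau_A\}} \varrho_A^{-m} \le m\, \mu(H_A) + C\Lambda^m.
\end{equation}

We begin with the classical bounds on averages. We fix a nonnegative \(\varphi \in C^\infty_c(\Bset^m)\) of integral \(1\), and define
\begin{align*}
 F(x,t) &\defeq \frac{1}{t^m} \int_{\Rset^m} \varphi\bigl(\tfrac{x-y}{t}\bigr) u(y) \dif y, &
 \omega(x,t) &\defeq \fint_{B_t(x)} \fint_{B_t(x)} \abs{u(y) - u(z)} \dif y \dif z.
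\end{align*}

\begin{lemma}
\label{lemma_average}
If \(u : \Rset^m \to \cN\) and \(\cE(u) < \infty\), then \(F\) is smooth, has trace \(u\), and
\begin{gather}
\label{eq_average}
 \dist(F(x,t), \cN) + t \abs{DF(x,t)} \le C_0\, \omega(x,t),\\
\label{eq_omega}
 \int_{\half} \omega^{m+1} \dif\mu \le C \cE(u).
\end{gather}
\end{lemma}

\begin{proof}
The distance in \eqref{eq_average} is at most \(\fint_{B_t(x)} \abs{F(x,t) - u}\), hence at most \(C\omega(x,t)\). The derivatives of the kernel with respect to \((x,t)\) are supported in \(B_t(x)\), are bounded by \(Ct^{-m-1}\) and have integral zero, which gives the bound on \(DF\). The estimate \eqref{eq_omega} follows from Jensen's inequality and Fubini's theorem, since
\[
 \int_{\{(x,t) \,\mid\, y, z \in B_t(x)\}} \frac{\dif\mu}{t^{2m}} \le C \int_{\abs{y-z}/2}^\infty \frac{\dif t}{t^{2m+1}} \le \frac{C}{\abs{y-z}^{2m}}.
\]
Thus \(DF \in L^{m+1}(\half)\). As \(F(\cdot, t) \to u\) in \(L^1_{\mathrm{loc}}\) when \(t \to 0\), the trace of \(F\) is \(u\).
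\end{proof}

Next we enclose the points of large mean oscillation in disjoint hulls. Counting these points by the gap potential is an idea from \cite{BBN} (see also \cite{VS_gap, BVS}), and the merging is modelled on that of balls \cite{Jerrard, Sandier, PVS}. Hulls are preferable to hyperbolic balls because their volume grows linearly, like that of hyperbolic convex hulls \cite{BenjaminiEldan}.

\begin{lemma}
\label{lemma_hulls}
If \(u : \Rset^m \to \cN\), \(\delta > 0\) and \(\cG_\delta(u) < \infty\), then there is a finite, possibly empty, family \(\mathcal{A}\) of finite sets whose hulls are pairwise disjoint and satisfy
\begin{align}
\label{eq_hulls}
 \{\omega \ge 2\delta\} &\subseteq \bigcup_{A \in \mathcal{A}} \inter H_A &
 &\text{and}&
 \sum_{A \in \mathcal{A}} \bigl(\mu(H_A) + 1\bigr) &\le \frac{C}{\delta}\, \cG_\delta(u).
\end{align}
\end{lemma}

\begin{proof}
Consider points \(X_i = (x_i, t_i)\), \(1 \le i \le n\), of \(\{\omega \ge 2\delta\}\) such that \(\abs{X_i - X_j} \ge \min(t_i,t_j)/4\) when \(i \ne j\). Since \(\cN\) is bounded, we have for each \(i\)
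\begin{equation}
\label{eq_one_point}
 \delta \le C t_i^{-2m} \mathcal{L}^{2m}\bigl(\{(y,z) \in B_{t_i}(x_i)^2 \mid \abs{u(y) - u(z)} \ge \delta\}\bigr).
\end{equation}
Given \(y \ne z\) and \(k \in \Zset\), the separation leaves at most \(C\) indices with \(y, z \in B_{t_i}(x_i)\) and \(2^k \le t_i < 2^{k+1}\), and there are none unless \(2^{k+2} > \abs{y-z}\). Summing \eqref{eq_one_point}, we get \(n \delta \le C\cG_\delta(u)\). We take \(n\) as large as possible. Every point of \(\{\omega \ge 2\delta\}\) then lies in one of the balls \(B_{t_i/4}(X_i)\), and this ball is contained in the hull of the singleton \(\{(x_i, t_i/4)\}\).

We claim that
\begin{equation}
\label{eq_merging}
 \mu(H_{A \cup A'}) \le \mu(H_A) + \mu(H_{A'}) + C \qquad \text{whenever \(H_A \cap H_{A'} \ne \emptyset\)}.
\end{equation}
Assume that \(\tau_A \le \tau_{A'}\) and that \((x_0,t_0) \in H_A \cap H_{A'}\). By \eqref{eq_rho_distance}, we have \(\abs{c - x_0} \le 2\tau_A\) if \((c,r) \in A\), and \(\abs{c - x_0} \le 2\tau_{A'}\) if \((c,r) \in A'\). Hence \(\tau_{A \cup A'} \le 33\tau_{A'}\). Since \(\varrho_{A'}(x_0) \le t_0 \le \tau_A\), we also have for every \(x \in \Rset^m\)
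\begin{align*}
 \varrho_A(x) &\ge \abs{x - x_0} - 2\tau_A & &\text{and} & \varrho_{A'}(x) &\le \abs{x - x_0} + \tau_A.
\end{align*}
Let \((x,t) \in H_{A \cup A'} \setminus (H_A \cup H_{A'})\). If \(t > \tau_{A'}\), then \(\abs{x - x_0} \le 35\tau_{A'}\), and such points form a set of hyperbolic measure at most \(C\). If \(t \le \tau_{A'}\), then \(\varrho_{A'}(x) > t\), hence \(\varrho_A(x) \le t\), and hence \(t > \tau_A\). In this case \(t - \tau_A < \abs{x - x_0} \le t + 2\tau_A\), and such points form a set of hyperbolic measure at most
\[
 C \int_{\tau_A}^\infty \frac{\tau_A\, t^{m-1}}{t^{m+1}} \dif t = C.
\]
This proves \eqref{eq_merging}.

Starting from the \(n\) singletons, we replace two sets by their union as long as two hulls meet. This happens fewer than \(n\) times. The hulls of singletons all have the same hyperbolic measure, so by \eqref{eq_merging} the sum in \eqref{eq_hulls} is at most \(Cn\).
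\end{proof}

The core of the construction is the next lemma. It provides a deformation which contracts where \(\varrho\) is small, with a bound that involves a number of balls but not the ratios of their radii.

\begin{lemma}
\label{lemma_deformation}
Let \(\varrho : \Rset^m \to (0,\infty)\) be \(1\)-Lipschitz, let \(\tau > 0\), and assume that the balls \(B_{\varrho(z_j)/4}(z_j)\), \(1 \le j \le \ell\), cover \(\{\varrho \le \tau\}\). There exists a Lipschitz map \(\psi : \Rset^m \times (0,\tau] \to \Rset^m\) such that each \(\psi(\cdot,t)\) is a homeomorphism of \(\Rset^m\) fixing every point of \(\{\varrho \ge t\}\), and such that almost everywhere
\begin{equation}
\label{eq_deformation}
 \frac{\abs{D\psi(x,t)}}{\varrho(\psi(x,t))} \le C\, \frac{\max(1, N(x,3t))}{t},
 \qquad \text{where } N(x,s) \defeq \#\{j \mid \abs{z_j - x} \le s\}.
\end{equation}
\end{lemma}

\begin{proof}
Let \(P(y) \defeq y/\max(1,\abs{y})\). The matrix \(DP\) is symmetric and nonnegative almost everywhere, and it is the identity in the unit ball. With \(s_j \defeq \varrho(z_j)/4\), we define
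\begin{align*}
 \theta_j(y,t) &\defeq P\Bigl(\frac{y - z_j}{s_j}\Bigr) - P\Bigl(\frac{y - z_j}{\max(s_j, t/8)}\Bigr), &
 \alpha_j(t) &\defeq \frac{1}{16} \int_t^{2t} \frac{\dif s}{N(z_j,s)},
\end{align*}
and
\begin{equation}
 \Psi(y,t) \defeq y + \sum_{j=1}^\ell \alpha_j(t)\, \theta_j(y,t).
\end{equation}
The map \(\Psi\) is Lipschitz on \(\Rset^m \times (0,\tau]\). We have \(\theta_j(y,t) = 0\) unless \(j\) belongs to
\[
 J = J(y,t) \defeq \{j \mid s_j < t/8 \text{ and } \abs{y - z_j} < t/8\},
\]
so only these indices contribute to \(\Psi\) and, almost everywhere, to its derivatives. If \(j \in J\), then \(\varrho(y) \le 4s_j + t/8 < t\). Therefore \(\Psi(y,t) = y\) whenever \(\varrho(y) \ge t\).

For \(j \in J\), the second term of \(\theta_j\) is \(8(y - z_j)/t\), so that \(\abs{\theta_j} \le 1\) and \(\abs{\partial_t \theta_j} \le 1/t\). We also have \(N(z_j,t) \ge \# J\). As both \(\alpha_j(t)/t\) and \(\abs{\alpha_j'(t)}\) are at most \(1/(16 N(z_j,t))\), we get
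\begin{align*}
 \sum_{j \in J} \alpha_j(t) &\le \frac{t}{16} & &\text{and} & \sum_{j \in J} \abs{\alpha_j'(t)} &\le \frac{1}{16}.
\end{align*}
Consequently,
\begin{align}
\label{eq_Psi_time}
 \abs{\Psi(y,t) - y} &\le t/16, & \abs{\partial_t \Psi} &\le 1/8,
\end{align}
and, in the sense of symmetric matrices,
\begin{equation}
\label{eq_Psi_space}
 D_y \Psi(y,t) \ge \frac{1}{2} \operatorname{id} + \sum_{j \in J} \frac{\alpha_j(t)}{s_j}\, DP\Bigl(\frac{y - z_j}{s_j}\Bigr).
\end{equation}
In particular, \((\Psi(y,t) - \Psi(y',t)) \cdot (y - y') \ge \abs{y-y'}^2/2\). Since \(\Psi(\cdot,t)\) is the identity outside a bounded set, it is a homeomorphism of \(\Rset^m\). We let \(\psi(\cdot,t)\) be its inverse.

The map \((y,t) \mapsto (\Psi(y,t),t)\) is bi-Lipschitz. Thus, for almost every \((x,t)\) and with \(y \defeq \psi(x,t)\), we have \(D_x\psi = (D_y\Psi)^{-1}\) and \(\partial_t \psi = -(D_y\Psi)^{-1} \partial_t \Psi\). By \eqref{eq_Psi_time}, \(\abs{D\psi(x,t)} \le C/\lambda\), where \(\lambda\) is the least eigenvalue of \(D_y\Psi(y,t)\).

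If \(\varrho(y) \ge t/4\), then \eqref{eq_deformation} follows from \(\lambda \ge 1/2\). Otherwise, there is an index \(j\) with \(\abs{y - z_j} < s_j\). We then have \(3s_j \le \varrho(y) < t/4\), so that \(j \in J\). By \eqref{eq_Psi_time}, \(\abs{z_j - x} \le t\), and \eqref{eq_Psi_space} gives
\[
 \lambda \ge \frac{\alpha_j(t)}{s_j} \ge \frac{3t}{16\, N(z_j,2t)\, \varrho(y)} \ge \frac{3t}{16\, N(x,3t)\, \varrho(y)}.
\]
This yields \eqref{eq_deformation} again.
\end{proof}

From this deformation we obtain a retraction of a punctured hull onto its boundary. For a map \(\Phi\) with values in \(\half\), we write \(\abs{D\Phi}_{\mathrm{h}} \defeq \abs{D\Phi}/\Phi_{m+1}\). This is the norm of the derivative when the target carries the hyperbolic metric.

\begin{lemma}
\label{lemma_retraction}
For every finite nonempty set \(A \subseteq \half\), there are points \(z_1, \dotsc, z_\ell \in \Rset^m\), with \(\ell \le C(\mu(H_A) + 1)\), and an open ball in \(H_A\) with the following property. For each point \(a\) of this ball, there is a locally Lipschitz map \(\Phi : \half \setminus \{a\} \to \half\) which is the identity outside \(\inter H_A\), sends \(H_A \setminus \{a\}\) into \(\partial H_A\), and satisfies for almost every \(X \in H_A\)
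\begin{equation}
\label{eq_retraction}
 \abs{D\Phi(X)}_{\mathrm{h}} \le C \sum_{j=1}^\ell \Bigl(\frac{1}{\abs{X - (z_j,0)}} + \frac{1}{\abs{X - a}}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript \(A\). By Vitali's covering lemma, there are points \(z_1, \dotsc, z_\ell\) of the compact set \(\{\varrho \le \tau\}\) such that the balls \(B_{\varrho(z_j)/4}(z_j)\) cover this set and the balls \(B_{\varrho(z_j)/12}(z_j)\) are disjoint. Each of the latter lies in \(\{\varrho \le 2\tau\}\) and contributes at least \(1/C\) to the integral of \(\varrho^{-m}\). The bound on \(\ell\) thus follows from \eqref{eq_rho_integral}. With \(\psi\) given by Lemma~\ref{lemma_deformation}, we set
\[
 \Phi^-(x,t) \defeq \bigl(\psi(x,t), \varrho(\psi(x,t))\bigr).
\]
Almost everywhere in \(\Rset^m \times (0,\tau]\), we have
\begin{equation}
\label{eq_lower}
 \abs{D\Phi^-(x,t)}_{\mathrm{h}} \le C \max(1, N(x,3t))/t.
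\end{equation}

On \(H^- \defeq H \cap \{t \le \tau/2\}\) we take \(\Phi \defeq \Phi^-\). The bijection \(\psi(\cdot,t)\) fixes the points of \(\{\varrho \ge t\}\), so it preserves \(\{\varrho \le t\}\). Hence \(\Phi\) sends \(H^-\) into \(\partial H\) and fixes the points of \(H^- \cap \partial H\). If \((x,t) \in H^-\), a covering ball that contains \(x\) has radius at most \(\varrho(x)/3 \le t\), and thus \(N(x,3t) \ge 1\). Each index counted by \(N(x,3t)\) satisfies \(\abs{X - (z_j,0)} \le 4t\). Therefore \eqref{eq_lower} implies \eqref{eq_retraction} in \(H^-\).

The set \(H^+ \defeq H \cap \{t \ge \tau/2\}\) is the union, over \((c,r) \in A\), of the convex sets
\[
 \{(x,t) \mid r + \abs{x-c} \le t \text{ and } \tau/2 \le t \le \tau\}.
\]
We fix \((c_0,r_0) \in A\) and take \(a \in B_{\tau/8}((c_0, 3\tau/4))\). By the definition of \(\tau\), each of these convex sets contains \(B_{\tau/8}(a)\) and is contained in \(B_{2\tau}(a)\). Let \(\gamma\) be the minimum of their Minkowski functionals centred at \(a\). The function \(\gamma\) is positively homogeneous and \(8/\tau\)-Lipschitz, it satisfies \(\gamma(Y) \ge \abs{Y}/(2\tau)\), and \(H^+ = \{X \mid \gamma(X-a) \le 1\}\). Hence \(R(X) \defeq a + (X-a)/\gamma(X-a)\) retracts \(H^+ \setminus \{a\}\) onto \(\partial H^+\), with
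\begin{equation}
\label{eq_radial}
 \abs{DR(X)} \le C\tau/\abs{X-a}.
\end{equation}

The boundary \(\partial H^+\) consists of the top \(H \cap \{t = \tau\}\) and of the graph of \(\max(\varrho, \tau/2)\) over \(\{\varrho \le \tau\}\). We define \(\Theta : \partial H^+ \to \partial H\) as the identity on the top and by \(\Theta(x,t) \defeq \Phi^-(x,\tau/2)\) on the graph. The second formula gives the identity where \(\varrho(x) \ge \tau/2\). Thus \(\Theta\) is continuous, fixes the points of \(\partial H^+ \cap \partial H\), and agrees with \(\Phi^-\) on \(H^+ \cap H^-\). On each of the two pieces, \(\Theta\) is \(C\ell/\tau\)-Lipschitz from the Euclidean to the hyperbolic distance: this is clear on the top, and on the graph it follows from \eqref{eq_lower} in the convex slab \(\Rset^m \times [\tau/4,\tau/2]\). We take \(\Phi \defeq \Theta \circ R\) on \(H^+ \setminus \{a\}\), and \eqref{eq_radial} gives \(\abs{D\Phi}_{\mathrm{h}} \le C\ell/\abs{X-a}\) there.

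Extended by the identity, the map \(\Phi\) is continuous on \(\half \setminus \{a\}\). It is locally Lipschitz on each of finitely many relatively closed sets that cover this open set, and hence it is locally Lipschitz.
\end{proof}

These lemmas can now be assembled.

\begin{proof}[Proof of Theorem~\ref{theorem_polynomial}]
We choose \(\delta\) so small that the nearest point projection \(\Pi\) onto \(\cN\) is well defined and Lipschitz at distance at most \(2C_0\delta\) from \(\cN\). We extend it to a Lipschitz map from \(\Rset^\nu\) to itself.

Assume first that \(\Omega = \half\). We apply Lemma~\ref{lemma_retraction} to each set \(A \in \mathcal{A}\) given by Lemma~\ref{lemma_hulls}. Let \(\Phi\) be equal to the resulting retraction on each hull and to the identity elsewhere. The hulls being disjoint, \(\Phi\) takes its values in \(\{\omega < 2\delta\}\). By \eqref{eq_average}, the map
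\begin{equation}
 U \defeq \Pi \circ F \circ \Phi
\end{equation}
has its values in \(\cN\). It is locally Lipschitz outside \(\#\mathcal{A} \le C\cG_\delta(u)\) points. By \eqref{eq_average} again, \(\abs{DU} \le C \omega/t\) outside the hulls and \(\abs{DU} \le C \abs{D\Phi}_{\mathrm{h}}\) inside them. In view of \eqref{eq_hulls} and \eqref{eq_retraction}, there are points \(b_1, \dotsc, b_k\) of the closed half-space, possibly repeated, such that \(k \le C\cG_\delta(u)\) and
\begin{equation}
\label{eq_pointwise}
 \abs{DU(X)} \le C\, \frac{\omega(X)}{t} + C \sum_{i=1}^k \frac{1}{\abs{X - b_i}}.
\end{equation}
Since \(m + 1 \ge 2\), the bounded map \(U\) is of class \(W^{1,1}\) across its singular points. It equals \(\Pi \circ F\) outside a compact subset of \(\half\), so its trace is \(u\).

By \eqref{eq_omega}, the function \((\omega/t)^{m+1}\) has integral at most \(C\cE(u)\). If \(E\) is the bounded set on which the sum in \eqref{eq_pointwise} exceeds \(\lambda > 0\), then
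\[
 \lambda\, \mathcal{L}^{m+1}(E) \le \sum_{i=1}^k \int_E \frac{\dif X}{\abs{X - b_i}} \le C k\, \mathcal{L}^{m+1}(E)^{\frac{m}{m+1}},
\]
and thus \(\lambda^{m+1} \mathcal{L}^{m+1}(E) \le Ck^{m+1}\). This proves \eqref{eq_main}.

For the ball, we use the inversion \(\Xi(Y) \defeq p + 2(Y-p)/\abs{Y-p}^2\), with \(p \defeq (0,\dotsc,0,-1)\). It maps \(\Bset^{m+1}\) conformally onto \(\half\), and \(\abs{\Xi(Y) - \Xi(b)} = 2\abs{Y-b}/(\abs{Y-p}\abs{b-p})\). Composition with \(\Xi\) therefore preserves \(\cE\) and \(\cG_\delta\). Moreover, for the operator norm,
\begin{equation}
\label{eq_inversion}
 \frac{\abs{D\Xi(Y)}}{\abs{\Xi(Y) - \Xi(b)}} = \frac{\abs{b-p}}{\abs{Y-p}\,\abs{Y-b}} \le \frac{1}{\abs{Y-p}} + \frac{1}{\abs{Y-b}}.
\end{equation}
Let \(U\) be the above extension of \(u \circ \Xi^{-1}\). Then \(U \circ \Xi\) satisfies an estimate of the form \eqref{eq_pointwise}, with \(2k\) points and with a first term of the same \(L^{m+1}\) norm. We conclude as before.
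\end{proof}

We record the \emph{pointwise form} \eqref{eq_pointwise} of the estimate. It depends linearly on the gap potential, and the exponent \(m+1\) only arises from the homogeneity of \(\cW\).

\begin{proposition}
When \(\Omega = \half\), the extension in Theorem~\ref{theorem_polynomial} can be chosen so that, for some \(k \le C\cG_\delta(u)\), some \(b_1, \dotsc, b_k \in \Rset^m \times [0,\infty)\) and almost every \((x,t) \in \half\),
\[
 \abs{DU(x,t)} \le \frac{C}{t} \fint_{B_t(x)} \fint_{B_t(x)} \abs{u(y) - u(z)} \dif y \dif z + \sum_{i=1}^k \frac{C}{\abs{(x,t) - b_i}}.
\]
\end{proposition}

The same map also satisfies a polynomial estimate in the hyperbolic setting of \cite{BVS}. Indeed, by \eqref{eq_retraction} we have \(t\abs{DU} \le C\ell\,(1 + t/\abs{X-a})\) in \(H_A\), while \(\mu(\{t > \lambda \abs{X-a}\}) \le C\lambda^{-m-1}\) for \(\lambda \ge 2\). Each hull therefore contributes at most \(C\ell^{m+1}(\mu(H_A)+1)\) to the left-hand side below, and
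\[
 \sup_{\lambda > 0} \lambda^{m+1} \mu(\{t\abs{DU} > \lambda\}) \le C\bigl(\cE(u) + \cG_\delta(u)^{m+2}\bigr).
\]

\section{Optimality of the exponent}

The next result rules out any estimate \(\cW(U) \le C(\cE(u) + \cE(u)^\kappa)\) with \(\kappa < m+1\) for general targets.

\begin{theorem}
\label{theorem_optimal}
For every \(m \ge 2\), there exist a compact connected manifold \(\cN\), a constant \(C > 0\) and Lipschitz maps \(u_L : \partial\Omega \to \cN\), \(L \ge 2\), such that for every extension \(U\) of \(u_L\),
\begin{align}
\label{eq_optimal}
 \cE(u_L) &\le C L (\ln L)^m & &\text{and} & \cW(U) &\ge L^{m+1}/C.
\end{align}
\end{theorem}

The map \(u_L\) will run through a long family of spheres of dimension \(m-1\). Each of them has a Lipschitz constant of order at most \(\ln L\), but the middle ones bound only discs of size at least of order \(L\). Such discs are obtained from an extension by slicing. From now on, \(q \defeq m + \frac{1}{2}\).

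\begin{lemma}
\label{lemma_slice}
Let \(m \ge 2\) and let \(u : \Rset^m \to \cN\) be Lipschitz. Let \(U\) be an extension of \(u\) to \(\half\), or of \(u \circ \Xi\) to \(\Bset^{m+1}\), with \(\cW(U) < \infty\). There exist \(r \in (1,2)\) and a map \(G \in W^{1,q}(\Bset^m, \cN)\), continuous up to the boundary, such that \(G(x) = u(rx)\) on \(\Sset^{m-1}\) and
\begin{equation}
\label{eq_slice}
 \norm{DG}_{L^q(\Bset^m)} \le C\, \cW(U)^{\frac{1}{m+1}}.
\end{equation}
\end{lemma}

\begin{proof}
In the case of the ball we work with \(U \circ \Xi^{-1}\), noting that \(\Xi^{-1}\) is bi-Lipschitz on \(B_2(0) \cap \half\). Since \(q < m+1\), the \(L^q\) norm of the derivative on this half-ball is bounded by the right-hand side of \eqref{eq_slice}. By Fubini's theorem in polar coordinates, there is \(r \in (1,2)\) such that the restriction to the hemisphere of radius \(r\) is in \(W^{1,q}\), obeys a bound of the same form, and has trace \(u\) on the equator. It has a continuous representative because \(q > m\). We obtain \(G\) by parametrising the hemisphere stereographically.
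\end{proof}

Our target relies on the exponential distortion of a cyclic subgroup in the Baumslag--Solitar group \cite{BaumslagSolitar, Gromov}. Let \(\Tset \defeq \Rset/\Zset\), and let \(M\) be the quotient of \(\Tset \times [0,1]\) by the identifications \((x,0) \sim (2x,1)\). We consider in \(M\) the periodic path \(b(s) \defeq [s,1]\). The fundamental group of \(M\) is \(\langle b, \sigma \mid \sigma b \sigma^{-1} = b^2\rangle\). Letting \(b\) and \(\sigma\) act on \(\Rset\) by \(x \mapsto x+1\) and \(x \mapsto 2x\), one sees that \(b\) has infinite order.

Let \(Z\) be obtained by attaching a circle \(a\) to \(M\) at the point \(b(0)\), and let \(K \subseteq Z\) be the union of the circles \(a\) and \(b\). Since \(b\) has infinite order, the homomorphism
\begin{equation}
\label{eq_injective}
 \pi_1(K) = \langle a \rangle * \langle b \rangle \longrightarrow \pi_1(Z) = \langle a \rangle * \pi_1(M)
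\end{equation}
is injective. We define \(h : K \to \Tset\) by \(h(b(s)) \defeq s \bmod 1\) and by \(h \defeq 0\) on the circle \(a\), and we denote its graph by \(\Gamma \subseteq Z \times \Tset\). With \(I \defeq [-1,1]^{m-1}\) and \(Q \defeq [-1,1] \times I\), we set
\begin{equation}
 \mathcal{Y} \defeq (Z \times \Tset \times \partial I) \cup (\Gamma \times I) \subseteq Z \times \Tset \times I.
\end{equation}
All the identifications are piecewise linear, so \(\mathcal{Y}\) is a compact connected polyhedron, which we realise in a Euclidean space.

\begin{lemma}
\label{lemma_family}
There is a family of maps \(g_s : \partial Q \to \mathcal{Y}\), \(s \in \Rset\), such that
\begin{enumerate}
\item[(i)] for \(s \le -1\), the map \(g_s\) is a fixed constant;
\item[(ii)] for \(L \ge 2\), the map \((s,x) \mapsto g_s(x)\) is \(C \ln L\)-Lipschitz on \((-\infty,L] \times \partial Q\);
\item[(iii)] if \(s > 0\) and if \(G = (G_1,G_2,G_3) : Q \to \mathcal{Y}\) is continuous and equal to \(g_s\) on \(\partial Q\), then any continuous lifting \(Q \to \Rset\) of \(G_2 : Q \to \Tset\) has oscillation at least \(s\).
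\end{enumerate}
\end{lemma}

\begin{proof}
We define \(\beta : \Rset \times [0,\infty) \to M\) by \(\beta(x,y) \defeq [2^{-k-1}x, y-k]\) for \(k \le y \le k+1\) and \(k = 0, 1, \dotsc\). This map is continuous and satisfies
\begin{align*}
 \beta(x,0) &= b(x), & \abs{\partial_x\beta} &\le C2^{-y}, & \abs{\partial_y\beta} &\le C.
\end{align*}
For \(s \ge 0\), let \(y_s \defeq \log_2(1+s)\), and let \(w_s\) be the image under \(\beta\) of the polygonal path with vertices \((0,0)\), \((0,y_s)\), \((s,y_s)\), \((s,0)\). The path \(w_s\) is homotopic to \(b\vert_{[0,s]}\) with fixed endpoints, and \(w_0\) is constant.

Let \(\gamma_s : [-1,1] \to Z\) be the loop at \(b(s)\) which follows \(w_s\) backwards, then the circle \(a\), then \(w_s\). Each of its seven pieces is parametrised affinely on an interval of length \(2/7\). Since \(s2^{-y_s} \le 1\), we have \(\abs{\partial_\xi \gamma_s(\xi)} \le C(1+y_s)\) and \(\abs{\partial_s\gamma_s(\xi)} \le C\). For \((\xi,\zeta) \in \partial Q\), we set
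\[
 g_s(\xi,\zeta) \defeq
 \begin{cases}
 (\gamma_s(\xi),\, s \bmod 1,\, \zeta) & \text{if \(s \ge 0\)},\\
 \bigl(\gamma_0((1+s)_+\xi),\, 0,\, (1+s)_+\zeta\bigr) & \text{if \(s \le 0\)}.
 \end{cases}
\]
In the first case, either \(\zeta \in \partial I\), or \(\xi = \pm 1\) and \((\gamma_s(\xi), s \bmod 1) \in \Gamma\). In the second case the value lies in \(\Gamma \times I\), because \(\gamma_0\) stays in the circle \(a\). Hence \(g_s\) takes its values in \(\mathcal{Y}\), and (i) and (ii) hold.

To prove (iii), let \(O\) be the connected component of \((-1,0)\) in \(G_3^{-1}(\inter I)\). Since \(G_3(\xi,\zeta) = \zeta\) on \(\partial Q\), the set \(O\) is relatively open in \([-1,1] \times \Rset^{m-1}\), and \(G_3\) does not vanish on its relative boundary. By the general homotopy invariance of the degree \cite{LeraySchauder}, the Brouwer degree at \(0\) of \(G_3(\xi,\cdot)\) on the slice \(\{\zeta \mid (\xi,\zeta) \in O\}\) does not depend on \(\xi\). It equals \(1\) for \(\xi = -1\), and therefore \((1,0) \in O\). We choose a path \(c\) in \(O\) from \((-1,0)\) to \((1,0)\). By the definition of \(\mathcal{Y}\), the loop \(G_1 \circ c\) lies in \(K\) and
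\begin{equation}
\label{eq_graph}
 G_2 \circ c = h \circ G_1 \circ c.
\end{equation}

Fix \(\zeta_0 \in \partial I\). In \(Q\), the path \(c\) is homotopic to the polygonal path with vertices \((-1,0)\), \((-1,\zeta_0)\), \((1,\zeta_0)\), \((1,0)\). Hence \(G_1 \circ c\) is homotopic in \(Z\), with fixed endpoints, to \(\gamma_s\). It is therefore homotopic to the loop \(\gamma\) which follows \(b\vert_{[0,s]}\) backwards, then \(a\), then \(b\vert_{[0,s]}\). As \eqref{eq_injective} is injective, \(G_1 \circ c\) and \(\gamma\) are also homotopic in \(K\).

We lift both loops to the universal covering tree of \(K\), from the same initial point. The lifts have the same final point. Since \(\gamma\) never backtracks, its lift is the arc between these two points, and the lift of \(G_1 \circ c\) passes through every point of this arc. On the tree, \(h\) lifts to a real function, whose oscillation on the arc is \(s\). Together with \eqref{eq_graph}, this proves (iii).
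\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_optimal}]
The polyhedron \(\mathcal{Y}\) is a piecewise linear retract of a regular neighbourhood. Inside this neighbourhood we take a compact connected domain with smooth boundary whose interior contains \(\mathcal{Y}\). We let \(\cN\) be the double of this domain, with any Riemannian metric. Then \(\mathcal{Y} \subseteq \cN\), and folding the double gives a Lipschitz retraction \(T : \cN \to \mathcal{Y}\). We define on \(\Rset^m\)
\[
 u_L(x) \defeq g_{L - \abs{\ln \abs{x}}}\bigl(x/\abs{x}_\infty\bigr),
\]
where \(\abs{x}_\infty \defeq \max_i \abs{x_i}\); on the sphere we use \(u_L \circ \Xi\). By Lemma~\ref{lemma_family}, the map \(u_L\) is constant where \(\abs{\ln\abs{x}} \ge L+1\), and \(\abs{Du_L(x)} \le C (\ln L)/\abs{x}\). Since \(\cN\) is bounded, \eqref{eq_GN} gives
\[
 \cE(u_L) \le C \int_{\Rset^m} \abs{Du_L}^m \le CL(\ln L)^m.
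\]

Given an extension \(U\) with \(\cW(U) < \infty\), we take \(r\) and \(G\) from Lemma~\ref{lemma_slice}. After a radial identification of the closed ball with \(Q\), the map \(T \circ G\) has boundary values \(g_s\), with \(s = L - \ln r \ge L/2\). Its second component has a continuous lifting \(\phi \in W^{1,q}(\Bset^m, \Rset)\), and \(\abs{D\phi} \le C\abs{DG}\). By Lemma~\ref{lemma_family}~(iii), Morrey's inequality and \eqref{eq_slice},
\[
 L/2 \le \sup \phi - \inf \phi \le C \norm{DG}_{L^q(\Bset^m)} \le C\,\cW(U)^{\frac{1}{m+1}}. \qedhere
\]
\end{proof}

The proof shows that the exponent \(m+1\) remains optimal when \(\cE(u)\) is replaced by the stronger energy \(\int_{\partial\Omega} \abs{Du}^m\) used in \cite{PR}.

\section{Targets with a linear weak-type estimate}

It remains to decide when the nonlinear term in \eqref{eq_main} can be removed.

\begin{theorem}
\label{theorem_linear}
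For every \(m \in \Nset \setminus \{0\}\) and every \(\cN\), there exists \(C > 0\) with the following properties.
\begin{enumerate}
\item[(i)] If \(\pi_j(\cN)\) is finite for \(1 \le j \le m-1\), then every measurable map \(u : \partial\Omega \to \cN\) with \(\cE(u) < \infty\) has an extension \(U\) such that \(\cW(U) \le C\cE(u)\).
\item[(ii)] Otherwise, for every large \(k\) there is a Lipschitz map \(u_k : \partial\Omega \to \cN\) such that \(\cE(u_k) \le Ck^m\) and such that every extension \(U\) of \(u_k\) satisfies \(\cW(U) \ge k^{m+1}/C\).
\end{enumerate}
\end{theorem}

No condition is imposed on \(\pi_m(\cN)\), and (i) applies to every target when \(m = 1\). Combined with \eqref{eq_GN} and conformal invariance, it gives \(\cW(U) \le C\int_{\Sset^3} \abs{Du}^3\) for maps from \(\Sset^3\) to \(\Sset^3\), in place of the exponential bound of \cite{PR}.

For (i), we improve the extension of Theorem~\ref{theorem_polynomial} one skeleton at a time. This use of finite homotopy groups is known in quantitative topology \cite{FerryWeinberger} and in the extension of traces \cite{VS_traces}. Part (ii) adapts the analytical obstruction of \cite{Bethuel, MVS} to the weak-type energy.

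\begin{lemma}
\label{lemma_cell}
For every \(j \ge 1\) and \(\Lambda > 0\), there exists \(\Lambda' > 0\) with the following property. If \(f : [0,1]^j \to \cN\) is continuous and its restriction to the boundary is \(\Lambda\)-Lipschitz, then some \(\Lambda'\)-Lipschitz map \(f' : [0,1]^j \to \cN\) has the same boundary values. If \(\pi_j(\cN)\) is finite, \(f'\) can be taken homotopic to \(f\) relative to the boundary.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, the set of boundary values of such maps contains a finite subset \(\mathcal{F}\) which is \(C_0\delta\)-dense for the uniform distance, with \(\delta\) as in the proof of Theorem~\ref{theorem_polynomial}. For each \(g \in \mathcal{F}\), we fix a Lipschitz map on the cube with boundary values \(g\). If \(\pi_j(\cN)\) is finite, the maps with boundary values \(g\) form finitely many relative homotopy classes, and we fix a Lipschitz map in each of them.

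Given \(f\), we take \(g \in \mathcal{F}\) close to its boundary values. To the maps fixed for \(g\) we attach a collar carrying the homotopy \(\Pi((1-\theta)g + \theta f)\), \(0 \le \theta \le 1\), and we rescale. The resulting maps have the boundary values of \(f\), and their Lipschitz constants are bounded independently of \(f\). Attaching a collar induces a bijection between relative homotopy classes, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_linear}]
We first prove (i) in the half-space. We decompose \(\half\) into the cells \(\sigma \times [2^k,2^{k+1}]\) and \(\sigma \times \{2^{k+1}\}\), where \(k \in \Zset\) and \(\sigma\) is a closed face, of any dimension from \(0\) to \(m\), of the grid with vertices \(2^k\Zset^m\). This is a locally finite cell complex. Each cell is a cube, and its boundary is a union of cells whose sides are comparable to its own. We call the cells of dimension \(m+1\) \emph{boxes}.

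Let \(U\) be the extension built in the proof of Theorem~\ref{theorem_polynomial}. By the freedom in Lemma~\ref{lemma_retraction}, we can place its singular points in the interiors of boxes. Let \(\mathcal{Q}\) be the set of boxes that meet a hull, and let \(\Sigma\) be the union of the other boxes. All boxes have the same hyperbolic measure, and those that meet \(H_A\) lie in \(\{\varrho_A(x)/(2+\sqrt{m}) \le t \le 2\tau_A\}\). By \eqref{eq_rho_integral}, this set has hyperbolic measure at most \(C(\mu(H_A)+1)\). Hence, by \eqref{eq_hulls} and \eqref{eq_gap},
\begin{equation}
\label{eq_boxes}
 \#\mathcal{Q} \le C\cG_\delta(u) \le C\cE(u).
\end{equation}

The map \(U\) is continuous on the union of \(\Sigma\) and the \(m\)-skeleton. On \(\Sigma\) it equals \(\Pi \circ F\) and satisfies \(\abs{DU} \le C/t\). For \(j = 1, \dotsc, m\) in turn, we modify it outside \(\Sigma\) so that its Lipschitz constant on each \(j\)-cell is at most \(C\) divided by the side of the cell. To do so, we apply Lemma~\ref{lemma_cell}, after scaling, to each \(j\)-cell not contained in \(\Sigma\). The hypothesis on the boundary values holds by the previous step, or by the boundedness of \(\cN\) when \(j = 1\). When \(j \le m-1\), the modification is a homotopy relative to \(\Sigma\) and to the \((j-1)\)-skeleton. By the homotopy extension property, it extends to the \(m\)-skeleton relative to \(\Sigma\), so we still have a continuous map there for the next step. When \(j = m\), no homotopy is needed.

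Finally, we extend the map homogeneously in each box \(B \in \mathcal{Q}\), with respect to its centre \(a_B\). We obtain an extension \(U'\) of \(u\) such that \(\abs{DU'} \le C\omega/t\) in \(\Sigma\) and \(\abs{DU'(X)} \le C/\abs{X - a_B}\) in \(B\). Each box of \(\mathcal{Q}\) contributes at most \(C\) to \(\cW(U')\), and (i) follows from \eqref{eq_omega} and \eqref{eq_boxes}.

For the ball, we note that \(\abs{X-p} \le C\abs{a_B - p}\) when \(X \in B\). The equality in \eqref{eq_inversion} then gives \(\abs{D(U' \circ \Xi)(Y)} \le C/\abs{Y - \Xi^{-1}(a_B)}\) in \(\Xi^{-1}(B)\), and the conclusion is the same.

We turn to (ii), where necessarily \(m \ge 2\). Let \(j \le m-1\) be the least positive integer such that \(\pi_j(\cN)\) is infinite, and let \(\varpi : \tilde{\cN} \to \cN\) be the Riemannian universal covering. We write \(x' \defeq (x_1,\dotsc,x_j)\) and fix \(\chi \in C^\infty_c(\Rset^m)\) equal to \(1\) on \(B_2(0)\). For a Lipschitz map \(f : \Rset^j \to \tilde{\cN}\) to be chosen, we set
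\[
 u_k(x) \defeq \varpi\bigl(f(k\chi(x)x')\bigr),
\]
and we use \(u_k \circ \Xi\) on the sphere. By \eqref{eq_GN}, \(\cE(u_k) \le Ck^m\). Given an extension \(U\) with \(\cW(U) < \infty\), we take \(r\) and \(G\) from Lemma~\ref{lemma_slice}. As \(\Sset^{m-1}\) is connected, \(G\) has a continuous lifting \(\tilde{G}\) with \(\tilde{G}(x) = f(krx')\) on \(\Sset^{m-1}\), and \(\abs{D\tilde{G}} = \abs{DG}\). By \eqref{eq_slice}, it suffices to show that
\begin{equation}
\label{eq_goal}
 k \le C\norm{DG}_{L^q(\Bset^m)}.
\end{equation}

If \(j = 1\), then \(\tilde{\cN}\) is complete and noncompact, so it contains a minimising geodesic ray \(\gamma\) of unit speed. We take \(f(y) \defeq \gamma(\abs{y})\). The distance from \(\tilde{G}\) to \(\gamma(0)\) takes the values \(0\) and \(kr\) on \(\Sset^{m-1}\), and \eqref{eq_goal} follows from Morrey's inequality.

If \(j \ge 2\), then \(\tilde{\cN}\) is compact and simply connected, and its homotopy groups below degree \(j\) are finite. By Serre's version of the Hurewicz theorem \cite{Serre}, the homomorphism \(\pi_j(\tilde{\cN}) \to H_j(\tilde{\cN},\Zset)\) has a finite kernel. Its image is thus an infinite subgroup of a finitely generated abelian group, and contains an element of infinite order. By de Rham's theorem, some closed \(j\)-form \(\eta\) on \(\tilde{\cN}\) has a nonzero integral on a smooth map \([0,1]^j \to \tilde{\cN}\) which is constant near the boundary. We let \(f\) be the periodic continuation of this map. Then \(f^*\eta = v \dif y_1 \wedge \dotsb \wedge \dif y_j\), where \(v\) is periodic with mean \(\bar{v} \ne 0\).

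Since \(q > m\), the map \(\tilde{G}\) is a limit in \(W^{1,q}\) of smooth maps into \(\tilde{\cN}\) with the same boundary values. By Stokes' theorem, we can therefore replace \(\tilde{G}\) by \(x \mapsto f(krx')\) in the first integral below:
\[
 \int_{\Bset^m} \tilde{G}^*\eta \wedge \dif x_{j+1} \wedge \dotsb \wedge \dif x_m = (kr)^j \int_{\Bset^m} v(krx') \dif x.
\]
As \(k \to \infty\), the last integral tends to \(\bar{v}\,\mathcal{L}^m(\Bset^m) \ne 0\), uniformly in \(r \in (1,2)\). The left-hand side is bounded in absolute value by \(C\norm{DG}_{L^q(\Bset^m)}^j\), and \eqref{eq_goal} follows for large \(k\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaumslagSolitar}
G. Baumslag and D. Solitar, \emph{Some two-generator one-relator non-Hopfian groups}, Bull. Amer. Math. Soc. \textbf{68} (1962), 199--201.

\bibitem{BenjaminiEldan}
I. Benjamini and R. Eldan, \emph{Convex hulls in the hyperbolic space}, Geom. Dedicata \textbf{160} (2012), 365--371.

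\bibitem{Bethuel}
F. Bethuel, \emph{A new obstruction to the extension problem for Sobolev maps between manifolds}, J. Fixed Point Theory Appl. \textbf{15} (2014), 155--183.

\bibitem{BethuelDemengel}
F. Bethuel and F. Demengel, \emph{Extensions for Sobolev mappings between manifolds}, Calc. Var. Partial Differential Equations \textbf{3} (1995), 475--491.

\bibitem{BBN}
J. Bourgain, H. Brezis, and H.-M. Nguyen, \emph{A new estimate for the topological degree}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 787--791.

\bibitem{BVS}
B. Bulanyi and J. Van Schaftingen, \emph{Singular extension of critical Sobolev mappings under an exponential weak-type estimate}, J. Funct. Anal. \textbf{288} (2025), arXiv:2309.12874.

\bibitem{FerryWeinberger}
S. Ferry and S. Weinberger, \emph{Quantitative algebraic topology and Lipschitz homotopy}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013), 19246--19250.

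\bibitem{Gagliardo}
E. Gagliardo, \emph{Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in \(n\) variabili}, Rend. Sem. Mat. Univ. Padova \textbf{27} (1957), 284--305.

\bibitem{Gromov}
M. Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser., vol. 182, Cambridge Univ. Press, 1993.

\bibitem{Jerrard}
R. L. Jerrard, \emph{Lower bounds for generalized Ginzburg--Landau functionals}, SIAM J. Math. Anal. \textbf{30} (1999), 721--746.

\bibitem{LeraySchauder}
J. Leray and J. Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{51} (1934), 45--78.

\bibitem{MVS}
P. Mironescu and J. Van Schaftingen, \emph{Trace theory for Sobolev mappings into a manifold}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{30} (2021), 281--299.

\bibitem{PR}
M. Petrache and T. Rivi\`ere, \emph{Global gauges and global extensions in optimal spaces}, Anal. PDE \textbf{7} (2014), 1851--1899.

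\bibitem{PVS}
M. Petrache and J. Van Schaftingen, \emph{Controlled singular extension of critical trace Sobolev maps from spheres to compact manifolds}, Int. Math. Res. Not. IMRN (2017), no. 12, 3647--3683.

\bibitem{Sandier}
E. Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. \textbf{152} (1998), 379--403.

\bibitem{Serre}
J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. (2) \textbf{58} (1953), 258--294.

\bibitem{VS_gap}
J. Van Schaftingen, \emph{Estimates by gap potentials of free homotopy decompositions of critical Sobolev maps}, Adv. Nonlinear Anal. \textbf{9} (2020), 1214--1250.

\bibitem{VS_BMO}
J. Van Schaftingen, \emph{Fractional Gagliardo--Nirenberg interpolation inequality and bounded mean oscillation}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023), 1041--1049.

\bibitem{VS_traces}
J. Van Schaftingen, \emph{The extension of traces for Sobolev mappings between manifolds}, arXiv:2403.18738.

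\end{thebibliography}

\end{document}
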